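\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\g{\mathfrak{g}}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}

\title{Disjointness from unipotent flows by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong, Kanigowski and Wei that a unipotent flow with growth rate $\GR(U)>3$ on an irreducible quotient $G/\Gamma$ is disjoint from time changes of horocycle flows, from horocycle flows in variable curvature, and from time changes of Heisenberg nilflows. The pigeonhole principle shows that the unipotent flow is disjoint from every flow with $o(L^{\GR(U)})$ distinguishable orbit segments of length $L$. Lipschitz estimates show that the three families have $O(L^3)$ such segments. The proof applies to all Lipschitz time changes and needs no Diophantine condition.
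\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns joinings of unipotent flows with parabolic flows that need not be algebraic. Two measure preserving flows are \emph{disjoint} if the only invariant way to couple them is the independent one. A basic tool for proving disjointness comes from the work of Ratner \cite{Rat} on horocycle flows and of Witte \cite{Wit} on general unipotent flows. Nearby orbits separate polynomially, so their relative position is almost constant over long time intervals, and this forces a joining to have extra invariance.

Dong, Kanigowski and Wei \cite{DKW} developed this tool into an abstract criterion. It matches one divergence property of the unipotent flow, the $C(q)$-property, with another divergence property of the second flow, the strong R-property. They verify the latter for three families of flows, using the shearing estimates of Kanigowski, Lema\'nczyk and Ulcigrai \cite{KLU}, of Feldman and Ornstein \cite{FO}, and of Forni and Kanigowski \cite{FK}.

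Our aim is to prove their theorem without studying how orbits of the second flow diverge. Suppose that this flow has fewer distinguishable orbits than the unipotent flow. Then one can pick two generic points of a joining which separate in the unipotent coordinate while they are still together in the other one. The joining is therefore invariant under a translation of the unipotent coordinate alone, and so it is the product measure (Theorem \ref{thm:crit}). What remains is an upper bound for the number of orbits in each family (Section \ref{sec:cubic}). Beyond basic ergodic theory, we use only Moore's ergodicity theorem and the classical facts about geodesic flows listed in Section \ref{sec:horo}.

Several ingredients are borrowed. The passage from polynomial divergence to extra invariance is the argument of Ratner and Witte, and the passage from extra invariance to the product measure is the same as in \cite{KLU, DKW}. Counting orbits at a polynomial scale is the slow entropy of Katok and Thouvenot \cite{KT}. Kanigowski, Vinhage and Wei \cite{KVW} proved that the slow entropy of a unipotent flow is $\GR(U)$, and Lemma \ref{lem:vol} reproves an elementary part of their computation. Renormalizing long horocycle arcs by the geodesic flow is a standard device, see \cite{Marcus, FO}. What appears to be new is the use of the count to choose the two generic points. We obtain the following statement, whose terms are explained in Section \ref{sec:def}.

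\begin{theorem}\label{thm:main}
Let $G$ be a connected linear semisimple Lie group and $\Gamma\subset G$ an irreducible lattice. Let $u_t$ be the flow on $G/\Gamma$ generated by a unipotent $U\in\g$ with $\GR(U)>3$. Then $u_t$ is disjoint from each of the following flows:
\begin{itemize}
\item[(i)] the time change $h^\tau_t$ of the horocycle flow on a compact quotient $\SL(2,\R)/\Lambda$, for any Lipschitz $\tau>0$;
\item[(ii)] the uniformly parametrized horocycle flow $v_t$ of a compact surface of variable negative curvature, and its time change $v_t^\tau$ for any Lipschitz $\tau>0$;
\item[(iii)] the time change $T^f_t$ of a Heisenberg nilflow, for any Lipschitz roof function $f>0$ on $\T^2$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{DKW}. There $\Gamma$ is cocompact, $\tau\in C^1$ in (i), and $\tau\equiv1$ in (ii). In (iii) the nilflow is of bounded type and $f\in W^s(\T^2)$ with $s>7/2$, so that $f\in C^1$ by Sobolev embedding.

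\begin{remark}
Irreducibility is not repeated in the displayed statement of \cite[Theorem 1.1]{DKW}, but it is assumed in the abstract of that paper and in its proof (Proposition 4.1 there). It cannot be dropped: $h_t\times h_t$ has growth rate $6$ and has $h_t$ as a factor.
\end{remark}

\section{Definitions}\label{sec:def}

We fix notation and state the classical results that will be used.

\subsection{Joinings and time changes}

A \emph{joining} of probability preserving flows $(X,\mu,T_t)$ and $(Y,\nu,u_t)$ is a $T_t\times u_t$-invariant measure on $X\times Y$ with marginals $\mu$ and $\nu$. The flows are \emph{disjoint} if $\mu\otimes\nu$ is their only joining.

Let $v_t$ be a continuous flow on a compact space and let $\tau>0$ be continuous. The \emph{time change} $v^\tau_t$ is the continuous flow determined by
\begin{equation}\label{eq:tc}
v^\tau_t x=v_\ell x\qquad\text{when}\qquad t=\int_0^\ell\tau(v_sx)\,ds.
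\end{equation}

\subsection{Homogeneous flows}

\subsubsection{Unipotent flows}

Let $G$ be a connected linear semisimple Lie group with Lie algebra $\g$. A lattice $\Gamma\subset G$ is \emph{irreducible} if $H\Gamma$ is dense in $G$ for every noncompact closed normal subgroup $H$. We give $Y=G/\Gamma$ its Haar probability measure $\nu$ and the metric induced by a right invariant Riemannian metric on $G$. An element $U\in\g$ is called \emph{unipotent} if $\ad U$ is nilpotent. It generates the flow $u_ty=\exp(tU)y$.

\begin{theorem}[Moore \cite{Moore}; see also {\cite[\S14.2]{WM}}]\label{thm:moore}
If $\Gamma$ is irreducible, every closed noncompact subgroup of $G$ acts ergodically on $(Y,\nu)$.
\end{theorem}

In particular, $\exp W$ acts ergodically for every unipotent $W\ne0$. Indeed, $e^{n\ad W}$ is a nonconstant polynomial in $n$, so the powers of $\exp W$ tend to infinity in $G$.

Put $\ad U$ in Jordan form. This gives a basis $\{X^j_i: 1\le j\le k,\ 0\le i\le m_j\}$ of $\g$ with $[U,X^j_0]=0$ and $[U,X^j_i]=X^j_{i-1}$ for $i\ge1$. The \emph{growth rate} of $U$ is
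\[
\GR(U)=\frac12\sum_{j=1}^k m_j(m_j+1)=\sum_{j=1}^k\sum_{i=0}^{m_j}i.
\]
Let $\|\cdot\|$ be the maximum norm in this basis. For $Z\in\g$ write $Z(t)=e^{t\ad U}Z$. This is a polynomial in $t$ of degree less than $\dim\g$, and
\begin{equation}\label{eq:shear}
u_t\exp(Z)y=\exp(Z(t))\,u_ty.
\end{equation}

\subsubsection{Heisenberg flows}

As in \cite{AFU, DKW}, a time change of an ergodic Heisenberg nilflow is given by its special flow representation. The base is the map
\[
A(x,y)=(x+\alpha,\ y+x+\beta)
\]
of $\T^2$, and the roof is a continuous function $f>0$. The phase space is the compact metrizable quotient of $\T^2\times\R$ by the identification $(z,r+f(z))\sim(Az,r)$. Write $[z,r]$ for the class of $(z,r)$ and $S_nf=\sum_{i=0}^{n-1}f\circ A^i$. The flow is
\begin{equation}\label{eq:special}
T^f_t[z,r]=[z,r+t]=[A^nz,\ r+t-S_nf(z)]\qquad\text{for every }n\ge0.
\end{equation}

\subsection{Horocycle flows in constant and variable curvature}\label{sec:horo}

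Let $M$ be the unit tangent bundle of a smooth compact oriented surface of negative curvature. Let $g_s$ be the geodesic flow, with time scaled so that its topological entropy is $1$. The horocycle flow with the \emph{uniform}, or \emph{Margulis}, parametrization \cite{Margulis, Marcus} is a continuous flow $v_t$ whose orbits are the strong unstable leaves of $g_s$ and which satisfies
\begin{equation}\label{eq:renorm}
g_sv_t=v_{e^st}g_s.
\end{equation}
By \emph{Margulis length} we mean the measure on each $v$-orbit given by the time parameter. We use three classical facts.

\begin{itemize}
\item[\textbf{H1.}] The derivatives of the maps $g_s$, $s\ge0$, are uniformly bounded along weak stable leaves. This is part of the Anosov property.
\item[\textbf{H2.}] The strong unstable and weak stable foliations are transverse and of class $C^1$ (Hirsch and Pugh \cite{HP}).
\item[\textbf{H3.}] Let $\pi$ be a local holonomy along weak stable leaves between two arcs of $v$-orbits. Define $a(z)$ by requiring that $\pi(z)$ lie in the local strong stable leaf of $g_{a(z)}z$. Then the Jacobian of $\pi$ with respect to Margulis length is $e^{a(z)}$ (Margulis \cite{Margulis}; see also \cite[\S3]{Cl}).
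\end{itemize}
In \textbf{H3}, $|a(z)|$ is at most a constant times the distance from $z$ to $\pi(z)$ within their weak stable leaf.

We also allow $M=\SL(2,\R)/\Lambda$ with $\Lambda$ a cocompact lattice, and
\[
g_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
v_t=h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
Locally this is the case of curvature $-1$, so \eqref{eq:renorm} and \textbf{H1}--\textbf{H3} hold here too.

\section{Disjointness criterion}\label{sec:crit}

In this section $T_t$ is a continuous flow on a compact metric space $(X,d)$. The lattice $\Gamma$ is irreducible, and $u_t$ is the flow on $(Y,\nu)$ generated by a unipotent $U\neq0$.

\begin{definition}
Let $d_L(x,x')=\max_{0\le t\le L}d(T_tx,T_tx')$. We denote by $N(\epsilon,L)$ the least number of closed $d_L$-balls of radius $\epsilon$ that cover $X$.
\end{definition}

\begin{theorem}\label{thm:crit}
Suppose that for every $\epsilon>0$,
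\begin{equation}\label{eq:hyp}
N(\epsilon,L)=o\big(L^{\GR(U)}\big)\qquad\text{as }L\to\infty.
\end{equation}
Then $(X,\mu,T_t)$ and $(Y,\nu,u_t)$ are disjoint for every $T_t$-invariant probability measure $\mu$.
\end{theorem}

We need two lemmas. The first bounds the measure of the set of points that follow a given $u_t$-orbit up to time $L$. Put
\[
D_L=\{Z\in\g:\ \|Z(t)\|\le1\text{ for all }t\in[0,L]\}.
\]

\begin{lemma}\label{lem:vol}
There is $C_0$ such that $\nu(\exp(D_L)y)\le C_0L^{-\GR(U)}$ for all $y\in Y$ and $L>0$.
\end{lemma}

\begin{proof}
Let $Z=\sum z^j_iX^j_i\in D_L$. The $X^j_0$-coordinate of $Z(sL)$ is the polynomial $\sum_i z^j_iL^is^i/i!$, and it is bounded by $1$ for $s\in[0,1]$. All norms on polynomials of bounded degree are equivalent, so $z^j_i=O(L^{-i})$. Hence $D_L$ has Lebesgue measure $O(L^{-\GR(U)})$. The set $D_L$ lies in the unit ball, where the Jacobian of $\exp$ is bounded, and the map $g\mapsto gy$ does not increase Haar measure.
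\end{proof}

The second lemma finds, in any set of positive measure, two points that separate in $Y$ before they separate in $X$.

\begin{lemma}\label{lem:pair}
Assume \eqref{eq:hyp}. Let $\rho$ be a probability measure on $X\times Y$ with second marginal $\nu$, and let $\rho(K)>0$. For every $\epsilon\in(0,1)$ there are $L>0$, $Z\in\g$ and points $(x,y),\,(x',\exp(Z)y)\in K$ such that
\[
d_L(x,x')\le2\epsilon,\qquad \|Z\|<\epsilon,\qquad \max_{0\le t\le L}\|Z(t)\|=\|Z(L)\|=1.
\]
\end{lemma}

\begin{proof}
Cover $Y$ by countably many open sets $P$, each so small that any $y,y'\in P$ satisfy $y'=\exp(Z)y$ for some $Z$ with $\|Z\|<\epsilon$. Fix one with $c=\rho(K\cap(X\times P))>0$. By \eqref{eq:hyp} and the pigeonhole principle, for large $L$ there is a $d_L$-ball $B$ of radius $\epsilon$ with
\[
\rho\big(K\cap(B\times P)\big)\ge\frac{c}{N(\epsilon,L)}>C_0L^{-\GR(U)}.
\]
Take any $(x,y)\in K\cap(B\times P)$. By Lemma \ref{lem:vol},
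\[
\rho\big(X\times\exp(D_L)y\big)=\nu\big(\exp(D_L)y\big)\le C_0L^{-\GR(U)}.
\]
So $K\cap(B\times P)$ contains a point $(x',y')$ with $y'\notin\exp(D_L)y$. Then $d_L(x,x')\le2\epsilon$, and $y'=\exp(Z)y$ with $\|Z\|<\epsilon$ and $Z\notin D_L$. Finally, decrease $L$ to the first time $t>0$ at which $\|Z(t)\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Since $u_t$ is ergodic, almost every ergodic component of a joining has second marginal $\nu$. It is therefore enough to show that an ergodic $T_t\times u_t$-invariant probability measure $\rho$ with second marginal $\nu$ is a product measure.

Apply the theorems of Birkhoff and Egorov to a countable uniformly dense subset of $C_c(X\times Y)$. We get a set $K$ with $\rho(K)>0$ on which the ergodic averages of each $F\in C_c(X\times Y)$ converge uniformly. Subtracting the integrals over $[0,L]$ and $[0,aL]$ shows that for each such $F$ and each $a\in(0,1)$,
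\begin{equation}\label{eq:generic}
\frac1{(1-a)L}\int_{aL}^{L}F(T_tx,u_ty)\,dt\ \xrightarrow[L\to\infty]{}\ \int F\,d\rho
\qquad\text{uniformly on }K.
\end{equation}
Lemma \ref{lem:pair} with $\epsilon=1/n$ gives $L_n$, $Z_n$ and points $(x_n,y_n),(x'_n,y'_n)\in K$ with $y'_n=\exp(Z_n)y_n$. Since $Z_n\to0$ and $\|Z_n(L_n)\|=1$, we have $L_n\to\infty$.

The polynomials $p_n(s)=Z_n(sL_n)$ have bounded degree and are bounded by $1$ on $[0,1]$. After passing to a subsequence, they converge uniformly on $[0,1]$ to a polynomial $p$. Put $W=p(1)$, so that $\|W\|=1$. The operator $\ad p_n(1)$ is conjugate to $\ad Z_n$, so its eigenvalues tend to $0$. Hence $W$ is unipotent.

We claim that $\rho$ is invariant under $\mathrm{id}\times\exp W$. Fix $F\in C_c(X\times Y)$ and $\eta>0$, and put $F_W(x,y)=F(x,\exp(W)y)$. For $0\le t\le L_n$, Lemma \ref{lem:pair} and \eqref{eq:shear} give
\[
d(T_tx'_n,T_tx_n)\le2/n,\qquad u_ty'_n=\exp\big(p_n(t/L_n)\big)\,u_ty_n.
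\]
The function $F$ is uniformly continuous, $p_n\to p$ uniformly, and $p(s)\to W$ as $s\to1$. So there is $a\in(0,1)$ such that for all large $n$,
\[
\big|F(T_tx'_n,u_ty'_n)-F_W(T_tx_n,u_ty_n)\big|\le\eta\qquad\text{for all }t\in[aL_n,L_n].
\]
Average over this interval and let $n\to\infty$. By \eqref{eq:generic} for $F$ and for $F_W$, we get $|\int F\,d\rho-\int F_W\,d\rho|\le\eta$. This proves the claim.

For a Borel set $E\subset X$, the measure $\rho(E\times\cdot)$ on $Y$ is thus invariant under $\exp W$, and it is bounded by $\nu$. By Theorem \ref{thm:moore}, $\exp W$ is ergodic for $\nu$. Hence $\rho(E\times\cdot)=\rho(E\times Y)\,\nu$, and $\rho$ is a product measure.
\end{proof}

\section{Flows with cubic orbit growth}\label{sec:cubic}

We say that a flow has \emph{at most cubic orbit growth} if $N(\epsilon,L)=O(L^3)$ as $L\to\infty$, for every fixed $\epsilon>0$. We check this for the flows in Theorem \ref{thm:main}. Below, $C$ denotes constants that depend only on the flow and may change from line to line.

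\subsection{Horocycle flows and their time changes}

One argument covers constant and variable curvature. We stretch finitely many flow boxes by the geodesic flow until their length is of order $L$. In each box it then suffices to use $O(L^2)$ orbits and $O(L)$ starting points on each of them.

\begin{proposition}\label{pro:horo}
Let $M$ and $v_t$ be as in Section \ref{sec:horo}, and let $\tau>0$ be Lipschitz on $M$. Then $v^\tau_t$ has at most cubic orbit growth.
\end{proposition}

\begin{proof}
Let $Q=[0,1]^2$. By \textbf{H2} and compactness, there are finitely many $C^1$ embeddings $\phi:Q\times[0,2]\to M$, with small images, such that:
\begin{itemize}
\item each curve $r\mapsto\phi(q,r)$ is a positively oriented arc of a $v$-orbit;
\item each surface $\phi(Q\times\{r\})$ lies in a weak stable leaf;
\item the sets $\phi(Q\times[0,1])$ together cover $M$.
\end{itemize}
For one such $\phi$, let $m_q$ be the measure on $[0,2]$ obtained by pulling back Margulis length under $r\mapsto\phi(q,r)$. It is finite, has no atoms and has full support. The holonomy $\phi(q,r)\mapsto\phi(q',r)$ moves points by at most $C|q-q'|$ within weak stable leaves, so \textbf{H3} gives
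\begin{equation}\label{eq:hol}
e^{-C|q-q'|}\,m_q\le m_{q'}\le e^{C|q-q'|}\,m_q.
\end{equation}
For $R\ge1$ put $\phi_R=g_{\log R}\circ\phi$. The sets $\phi_R(Q\times[0,1])$ still cover $M$, and by \textbf{H1},
\begin{equation}\label{eq:lip}
d\big(\phi_R(q,r),\phi_R(q',r)\big)\le C|q-q'|.
\end{equation}
By \eqref{eq:tc} and \eqref{eq:renorm}, the flow $v^\tau_t$ takes $\phi_R(q,0)$ to $\phi_R(q,r)$ in time
\[
\theta_q(r)=R\int_0^r\tau\big(\phi_R(q,\xi)\big)\,dm_q(\xi).
\]
Since $\tau$ is positive and Lipschitz, \eqref{eq:hol} and \eqref{eq:lip} imply
\begin{equation}\label{eq:theta}
|\theta_q(r)-\theta_{q'}(r)|\le CR|q-q'|,\qquad \theta_q(2)\le CR,\qquad \theta_q(2)-\theta_q(1)\ge cR,
\end{equation}
where $c\in(0,1)$ does not depend on $\phi$, $q$ or $R$.

Given $L\ge1$ and $\delta\in(0,1)$, take $R=L/c$ and a $\delta/R$-dense set $Q'\subset Q$ with at most $CR^2/\delta^2$ points. As centres of balls we use, for each $\phi$, the points
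\[
x'=v^\tau_{j\delta}\,\phi_R(q',0),\qquad q'\in Q',\quad j\in\mathbb Z,\quad 0\le j\le CR/\delta.
\]
There are at most $CL^3/\delta^3$ of them.

Let $x\in M$ and write $x=\phi_R(q,r_0)$ with $r_0\in[0,1]$. Choose a centre $x'$ with the same $\phi$, with $|q-q'|\le\delta/R$ and with $|j\delta-\theta_q(r_0)|\le\delta$. Let $t\in[0,L]$. By the last inequality in \eqref{eq:theta}, there is $r\in[0,2]$ with $\theta_q(r)=\theta_q(r_0)+t$. Then
\[
v^\tau_tx=\phi_R(q,r),\qquad v^\tau_tx'=v^\tau_b\,\phi_R(q',r),
\]
where
\[
b=t+j\delta-\theta_{q'}(r)=\big(j\delta-\theta_q(r_0)\big)+\big(\theta_q(r)-\theta_{q'}(r)\big).
\]
By \eqref{eq:theta} we have $|b|\le C\delta$. Together with \eqref{eq:lip}, this gives
\[
d_L(x,x')\le C\delta+\sup\{d(v^\tau_bz,z):\ z\in M,\ |b|\le C\delta\}.
\]
The right side does not depend on $L$, and it is less than $\epsilon$ once $\delta$ is small.
\end{proof}

\subsection{Time changes of Heisenberg nilflows}

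\begin{proposition}\label{pro:heis}
For all $\alpha,\beta$ and every Lipschitz $f>0$ on $\T^2$, the flow $T^f_t$ has at most cubic orbit growth.
\end{proposition}

\begin{proof}
Let $H=\max f$, $L\ge1$ and $\delta\in(0,1)$. Take a grid in $\T^2\times[0,H]$ with at most $CL^3/\delta^3$ points and with mesh at most $\delta/L^2$, $\delta/L$ and $\delta$ in the three coordinates. Every point of the phase space has the form $[z,r]$ with $z=(x,y)$ and $r\in[0,H]$. Choose a grid point $(z',r')$, $z'=(x',y')$, with
\[
|x-x'|\le\delta/L^2,\qquad |y-y'|\le\delta/L,\qquad |r-r'|\le\delta.
\]
Given $t\in[0,L]$, choose $n\ge0$ with $r+t-S_nf(z)\in[0,H]$. Then $n\le(H+L)/\min f\le CL$. For $0\le i\le n$, the difference
\[
A^iz-A^iz'=\big(x-x',\ y-y'+i(x-x')\big)
\]
has size at most $C\delta/L$. Since $f$ is Lipschitz, it follows that $|S_nf(z)-S_nf(z')|\le C\delta$. So the representatives of $T^f_t[z,r]$ and $T^f_t[z',r']$ given by \eqref{eq:special} with this $n$ are within $C\delta$ of each other. For small $\delta$ both lie in the compact set $\T^2\times[-1,H+1]$, on which the quotient map is uniformly continuous. Hence $d_L([z,r],[z',r'])\le\epsilon$ once $\delta$ is small, independently of $L$.
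\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Each flow in the theorem is a continuous flow on a compact metric space. It has at most cubic orbit growth, by Proposition \ref{pro:horo} in cases (i) and (ii) and by Proposition \ref{pro:heis} in case (iii). Since $\GR(U)>3$, condition \eqref{eq:hyp} holds, and Theorem \ref{thm:crit} shows that the flow is disjoint from $u_t$. \qed

\end{document}
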